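\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}

\title{Entire graphs with prescribed negative Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Kehle proved that the Gauss curvature of a graph with Lorentzian Hessian can be perturbed freely on a compact lens-shaped domain, and asked when this is possible on all of $\R^n$. We study the global problem for every $n\ge2$. For a class of globally hyperbolic entire graphs and for spatially compact perturbations, their theorem holds on $\R^n$ if and only if the gradient image is strictly concave. We then dispense with the reference graph: every sufficiently small positive multiple of a negative function that is asymptotically homogeneous of degree $-\gamma<-n$ is the Gauss curvature of an entire graph with Lorentzian Hessian. The range $\gamma>n$ is optimal among graphs foliated by spacelike Cauchy hyperplanes, and among all graphs when $n=2$.
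\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Negative curvature that does not decay is an obstruction to the existence of complete surfaces in $\R^3$. Hilbert \cite{Hi} showed this for constant curvature, Heinz \cite{He} for graphs, and Efimov \cite{Ef} in general. When the curvature decays, isometric immersions were constructed by Hong \cite{Ho1} and by Cao, Han, Huang and Wang \cite{CHHW}. There the metric is prescribed, and the surface need not be a graph. Sufficient conditions for the global solvability of hyperbolic Monge--Amp\`ere equations were given by Hong \cite{Ho2} and Bratkov \cite{Br}. All these results concern two independent variables.

The graph of $u\colon\R^n\to\R$ has Gauss curvature $K$ when
\begin{equation}\label{eq:K}
\Psi(u):=\frac{\det D^2u}{(1+|Du|^2)^{\frac{n+2}2}}=K .
\end{equation}
If $D^2u$ has Lorentzian signature $(-,+,\dots,+)$, then $K<0$ and the equation is hyperbolic. Figalli and Kehle \cite[Theorem 1]{FK} considered such a graph $u_\cS$, of curvature $K_\cS$, over a compact lens-shaped domain with a Cauchy hypersurface $\Sigma_0$. For all $n\ge2$ and all small smooth $\eta$, they solved
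\begin{equation}\label{eq:CP}
\Psi(u_\eta)=K_\cS+\eta,\qquad u_\eta=u_\cS\ \text{ and }\ Du_\eta=Du_\cS\ \text{ on }\Sigma_0
\end{equation}
on that domain. They also found that the hyperbolic paraboloid is linearly unstable. They asked under which conditions an entire graph admits nearby solutions for small, rapidly decaying $\eta$, and pointed out that for $n\ge3$ the existence of global hypersurfaces of prescribed negative curvature was open.

The aim of this paper is to solve \eqref{eq:CP} and \eqref{eq:K} on the whole space. Theorem~\ref{thm:1} gives, within a class of entire graphs, a necessary and sufficient condition for the global solvability of \eqref{eq:CP}: the set $Du_\cS(\R^n)$ must be strictly concave. Theorem~\ref{thm:2} needs no reference graph. It solves $\Psi(u)=-\eps k$ on $\R^n$ for small $\eps$, where $k>0$ is arbitrary on compact sets and behaves at infinity like $|z|^{-\gamma}$ times an arbitrary smooth positive function of the angle, with any $\gamma>n$. Proposition~\ref{prop:obs} shows in which sense this range is sharp.

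We use a partial Legendre transform. This is a classical device in the plane (see \cite{DV} for a recent use), and it leads to an equation resembling the hyperbolic Gauss curvature flows of Chou and Wo \cite{CW}. That expansion prevents singularities is familiar from the work of Serre \cite{Se} and Grassin \cite{Gr} on gas dynamics. Our energy estimate combines Oleinik's inequality for weakly hyperbolic equations \cite{Ol} with an interpolation argument of the kind used by Fournodavlos, Rodnianski and Speck \cite{FRS}. For Theorem~\ref{thm:2}, we choose the Cauchy data by optimal transport so that the solution expands in both time directions.

\section{The prescribed negative Gauss curvature problem in Legendre variables}

Write $d=n-1$, $z=(t,x)\in\R\times\R^d$, $\Sigma_t=\{t\}\times\R^d$ and $\jb z=(1+|z|^2)^{1/2}$. Causal notions refer to the metric $D^2u$. Thus $\Sigma_t$ is spacelike when $D_x^2u>0$, and Cauchy when every inextendible timelike curve meets it exactly once. For functions of $(t,p)$, the symbol $D$ denotes differentiation in $p$. Constants $c,C>0$ may change from line to line, and $a\sim b$ means $ca\le b\le Ca$.

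\begin{proposition}\label{prop:leg}
Let $u\in C^\infty(\R^n)$ satisfy $D_x^2u>0$ and $\Psi(u)=-k<0$. Set $p=D_xu$ and $w(t,p)=p\cdot x-u$. Then $Dw=x$, $w_t=-u_t$, $D^2w=(D_x^2u)^{-1}$, and
\begin{gather}
D^2u=-w_{tt}\,dt^2+w_{ij}\,dp_i\,dp_j,\label{eq:metric}\\
w_{tt}=\cN(w):=k(t,Dw)\,(1+|p|^2+w_t^2)^{\frac{n+2}2}\det D^2w.\label{eq:w}
\end{gather}
If every $\Sigma_t$ is Cauchy, then $w$ is defined on $\R\times P$ for an open convex set $P\subset\R^d$.
\end{proposition}

\begin{proof}
For each $t$, the map $D_xu(t,\cdot)$ is a diffeomorphism onto an open convex set. The first identities follow from $dw=x\cdot dp-u_t\,dt$. Inserting them into $D^2u=du_t\,dt+dp\cdot dx$ gives \eqref{eq:metric}. Taking determinants, we get $\det D^2u\,\det D^2w=-w_{tt}$, which is \eqref{eq:w}. Finally, the components of $\{p=\mathrm{const}\}$ are inextendible timelike curves, so they meet every Cauchy hypersurface.
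\end{proof}

Conversely, a solution of \eqref{eq:w} with $D^2w>0$, for which each $Dw(t,\cdot)$ is a bijection onto $\R^d$, defines a graph with Lorentzian Hessian and curvature $-k$.

Where $D^2w>0$, equation \eqref{eq:w} is strictly hyperbolic, and it becomes a quasilinear wave system after differentiation. We use the standard local theory of such systems \cite[Chapter VI]{Hor}. Smooth solutions exist for a time that depends only on the hyperbolicity constants and on finitely many derivatives of the data. On compact regions they persist under perturbations of the data and of $k$ that are small in a suitable $C^N$ norm, and they depend smoothly on parameters.

We also use uniqueness in the following form. Let $u$ have Lorentzian Hessian and let $O\subset\Sigma_0$ be open and spacelike. Any smooth solution of the same equation with the same Cauchy data on $O$ equals $u$ on the domain of dependence of $O$ for the metric $D^2u$. Nothing has to be assumed about the Hessian of the second solution. Indeed, the difference solves a linear equation whose characteristics are those of $D^2u$ wherever the two $2$-jets agree, so local uniqueness propagates.

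\section{The nonlinear problem: Global analysis}\label{sec:global}

For a compact set $E\subset\Sigma_0$, let $J(E)$ be the union of its causal future and its causal past. We call a smooth entire graph $u_\cS$ with Lorentzian Hessian \emph{admissible} if it has the following properties, where $w_\cS$ is its transform.
\begin{itemize}
\item[(A1)] Every $\Sigma_t$ is a spacelike Cauchy hypersurface.
\item[(A2)] The function $k=-K_\cS$ satisfies $k\le C\jb z^{-n-\delta}$ for some $\delta>0$, and $|\partial^\alpha k|\le C_\alpha\jb z^{-|\alpha|}k$ for all $\alpha$.
\item[(A3)] On each $J(E)$, the gradient $D_xu_\cS$ stays in a compact subset of $P$, and $D_x^2u_\cS$ grows at most polynomially.
\item[(A4)] The functions $\partial_tw_\cS(t,\cdot)$, $t\in\R$, are bounded in $C^\infty_{\rm loc}(P)$.
\end{itemize}
Theorem~\ref{thm:2} will provide many such graphs. Since the curves $\{p=\mathrm{const}\}$ are timelike, each tube $\{D_xu_\cS\in Q\}$ with $Q\subset P$ compact lies in some $J(E)$. In particular, so does every compact subset of $\R^n$.

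By (A2), (A4) and \eqref{eq:w}, we have $\partial_t^2w_\cS=O(|t|^{-1-\delta})$ in $C^\infty_{\rm loc}(P)$. Hence there are smooth functions $w^\pm$ on $P$ with
\begin{equation}\label{eq:limit}
\partial_tw_\cS=w^\pm+O(|t|^{-\delta}),\qquad w_\cS/t\to w^\pm\qquad\text{as }t\to\pm\infty .
\end{equation}
The function $w^+$ is convex, $w^-$ is concave, and
\[
Du_\cS(\R^n)=\{(-q,p):\ p\in P,\ w^-(p)<q<w^+(p)\}.
\]
We say that this gradient image is \emph{strictly concave} if $D^2w^+>0>D^2w^-$ on $P$.

\subsection{Global solvability: Theorem 1}
We measure perturbations by
\[
\|\eta\|_N:=\max_{|\alpha|\le N}\ \sup_{\R^n}\ \jb z^{|\alpha|}\frac{|\partial^\alpha\eta|}{|K_\cS|}.
\]

\begin{theorem}\label{thm:1}
Let $n\ge2$ and let $u_\cS$ be admissible.
\begin{itemize}
\item[(a)] Suppose that the gradient image is strictly concave. For every compact $E\subset\Sigma_0$ there are $N,\theta,C>0$ with the following property. If $\eta\in C^\infty(\R^n)$ is supported in $J(E)$ and $\|\eta\|_N\le\theta$, then \eqref{eq:CP} has a unique solution $u_\eta\in C^\infty(\R^n)$. Its Hessian is Lorentzian, and
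\[
\sup_{\R^n}|Du_\eta-Du_\cS|\le C\|\eta\|_N .
\]
\item[(b)] Suppose that the gradient image is not strictly concave. Then there are a compact $E\subset\Sigma_0$ and functions $\eta_i\in C_c^\infty(\R^n)$, supported in $J(E)$ and tending to zero in the Schwartz space, for which \eqref{eq:CP} has no solution in $C^\infty(\R^n)$.
\end{itemize}
\end{theorem}

\begin{remark}
By (A2), $|K_\cS|\ge c\jb z^{-C}$. Hence $\|\eta_i\|_N\to0$ for every $N$ in (b), and the conclusion of (a) is equivalent to strict concavity. The supports of the $\eta_i$ that we construct move to infinity inside $J(E)$.
\end{remark}

\begin{remark}
In (a), the perturbation need not decay faster than $K_\cS$, and no smallness is required of $K_\cS$.
\end{remark}

\subsection{An energy estimate that is uniform in time}
Put $\tau=1+t$. After rescaling, \eqref{eq:w} will always take the form
\begin{equation}\label{eq:model}
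w_{tt}=F(t,p,w_t,Dw/\tau)\det A,\qquad A:=D^2w/\tau,
\end{equation}
for a smooth function $F(t,p,q,X)$. The linearized operator is
\begin{gather*}
\cL\phi=\phi_{tt}-a^{ij}\phi_{ij}-b^i\phi_i-b^0\phi_t,\\
a=\tau^{-1}F\cof A,\qquad b^i=\tau^{-1}F_{X_i}\det A,\qquad b^0=F_q\det A .
\end{gather*}
The next estimate needs no quantitative lower bound on $A$. This will be essential in Section~\ref{sec:beyond}.

\begin{proposition}[Energy estimate]\label{prop:energy}
Let $U'\Subset U\subset\R^d$ be bounded open sets, and let $w$ be a smooth solution of \eqref{eq:model} on $[0,T]\times\overline U$ whose Cauchy data are bounded by $M_j$ in $C^j(U)$ for each $j$. Assume that, along the solution,
\begin{gather}
0<F\le \eps M_0\tau^{-1-\delta},\quad \tau|\partial_t\log F|\le M_1,\quad |\partial^\alpha_{p,q,X}\log F|\le M_{|\alpha|}\ \ (|\alpha|\ge1),\label{eq:F}\\
\|w_t\|_{C^4(U)}\le M,\qquad D^2w>0,\qquad \tau D^2w_t\le MD^2w.\label{eq:H}
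\end{gather}
If $\eps$ is small in terms of $d,\delta,U,U',M,M_0,\dots,M_4$, then for every $j$ there are $N$ and $C$ such that, for $0\le t\le T$ and all smooth $\phi$,
\begin{align}
\|w_t\|_{C^j(U')}&\le C,\qquad \|w_{tt}\|_{C^j(U')}\le C\eps\tau^{-1-\delta},\label{eq:nonlin}\\
\|\phi_t\|_{C^j(U')}&\le C\Big(\|(\phi,\phi_t)(0)\|_{C^{N+1}(U)}+\sup_{[0,T]}\tau^{1+\delta}\|\cL\phi\|_{C^N(U)}\Big).\label{eq:lin}
\end{align}
Here $N$ and $C$ are independent of $T$ and $\eps$, and only finitely many of the bounds $M_i$ are needed for each $j$.
\end{proposition}

\begin{proof}
Fix a ball $B_{3\rho}\subset U$. It suffices to prove the estimates on the concentric ball $B_\rho$. Set $\mu=\tau^{-1-\delta/2}$, $|\xi|_a^2=a^{ij}\xi_i\xi_j$ and $Y=(w_t,w/\tau)$. By \eqref{eq:H}, $Y$ is bounded in $C^4(U)$.

\emph{Step 1: the coefficients.} We claim that on $B_{2\rho}$, for all vectors $\xi$ and symmetric matrices $S$,
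\begin{gather}
0<a\le C\eps\mu^2 I,\qquad \partial_ta\le Ba/\tau,\qquad |b^0|\le C\mu,\label{eq:c1}\\
|\partial_ia^{ij}\xi_j|+|b^i\xi_i|\le C\mu|\xi|_a,\qquad |\partial_la^{ij}S_{ij}|\le C\mu\sum_i|Se_i|_a,\label{eq:c2}
\end{gather}
where the constants $B,C$ involve only $M,M_0,\dots,M_4$ among the bounds.

The bounds for $a$ and $b^0$ are immediate. Since $w_{tt}$ and $\partial_t(Dw/\tau)$ are $O(1/\tau)$, the total time derivative of $\log F$ is $O(1/\tau)$. In a basis that diagonalizes both forms $D^2w$ and $D^2w_t$, assumption \eqref{eq:H} gives $\tau\partial_t\cof D^2w\le(d-1)M\cof D^2w$. This proves \eqref{eq:c1}.

The cofactor matrix of a Hessian is divergence free, so $\partial_ia^{ij}=a^{ij}\partial_i\log F$, with a total derivative on the right. Also $b=aA\,\partial_X\log F$. The first bound in \eqref{eq:c2} follows by Cauchy--Schwarz.

The second is Oleinik's inequality. Diagonalize $a$ at the given point, with eigenvalues $\alpha_i$. A nonnegative function $f$ on $B_{3\rho}$ satisfies $|Df|^2\le C\|f\|_{C^2}f$ on $B_{2\rho}$. We apply this to $f=|e_i\pm e_j|_a^2$, noting that $\|a\|_{C^2}\le C\mu^2$. The result is $|\partial_la^{ij}|\le C\mu\sqrt{\alpha_i+\alpha_j}$, which proves the claim.

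\emph{Step 2: high norms grow at a fixed polynomial rate.} Let $B(t)$ be the concentric ball of radius $\rho(1+\tau^{-\delta/2})$. Sobolev norms below are taken on $B(t)$. For $N\ge5$ define
\[
\mathcal I[\phi]^2=\sum_{|\alpha|\le N}\int_{B(t)}|\partial^\alpha\phi_t|^2+|D\partial^\alpha\phi|_a^2+\tau^{-2}|\partial^\alpha\phi|^2 .
\]
Differentiating \eqref{eq:model} in $p$, we write
\begin{equation}\label{eq:comm}
\cL\partial^\alpha w=\sum_l\alpha_l\,(\partial_la^{ij})\,\partial^{\alpha-e_l}w_{ij}+r_\alpha .
\end{equation}
The displayed terms account for all derivatives of $w$ in $p$ of order greater than $N$. Thus $r_\alpha$ is a sum of products of derivatives of $Y$, with coefficients $O(\tau^{-1-\delta})$. The factors have orders $k_i\le\min(N,n_i+2)$, where $\sum n_i\le N$. Whether one or several $k_i$ exceed $4$, this gives $\sum(k_i-4)_+\le N-4$. The Gagliardo--Nirenberg inequalities for $D^4Y\in L^\infty\cap H^{N-4}$ therefore yield
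\[
\|r_\alpha\|_{L^2}\le C_N\tau^{-1-\delta}(1+\|Y\|_{H^N})\le C_N\mu\,(1+\mathcal I[w]).
\]
Multiply \eqref{eq:comm} by $2\partial^\alpha w_t$ and integrate by parts. The ball shrinks with speed $\rho\delta\mu/2$, which exceeds $|a|^{1/2}$ for small $\eps$, so the boundary contribution is nonpositive. By \eqref{eq:c1} and \eqref{eq:c2},
\[
\frac{d}{dt}\mathcal I[w]^2\le\Big(\frac{B+1}\tau+C_N\mu\Big)\mathcal I[w]^2+C_N\mu\,\mathcal I[w].
\]
As $\mu$ is integrable, $\|Y\|_{H^N}\le C_N\tau^{B+1}$. The exponent does not depend on $N$.

\emph{Step 3: removing the growth.} Given $j$, choose $N$ so large that $\kappa=(j+2)/N<1$ and $\kappa(B+1)\le\delta/2$. Then
\[
\|Y\|_{H^{j+2}}\le C\|Y\|_{L^2}^{1-\kappa}\|Y\|_{H^N}^\kappa\le C\tau^{\delta/2}.
\]
The equation and the Moser estimate for compositions give $\|w_{tt}\|_{H^j}\le C\tau^{-1-\delta/2}$. Integrating in time, we find that $Y$ is bounded in $H^j$. Since $j$ is arbitrary, Sobolev embedding and the equation give \eqref{eq:nonlin}.

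\emph{Step 4: the linearized equation.} By \eqref{eq:nonlin} with $U'=B_{2\rho}$, the coefficients $\tau a$, $\tau b^i$, $b^0$ are $O(\tau^{-1-\delta})$ in every $C^j(B_{2\rho})$. Let $\Lambda$ be the bracket in \eqref{eq:lin}, and now put $Y=(\phi_t,\phi/\tau)$. Identity \eqref{eq:comm} holds for $\phi$, with $\|r_\alpha\|_{L^2}\le C_N\mu(\Lambda+\mathcal I[\phi])$. Hence $\|Y\|_{H^N}\le C_N\Lambda\tau^{B+1}$. With $\Gamma=\sup_{[0,T]}\|Y\|_{H^j}$, the argument of Step 3 gives $\Gamma\le C\Lambda+C\Gamma^{1-\kappa}\Lambda^\kappa$. Thus $\Gamma\le C\Lambda$, and \eqref{eq:lin} follows.
\end{proof}

\subsection{Strict concavity and the proof of Theorem 1(a)}

\begin{proof}
By symmetry we consider $t\ge0$. Choose a compact convex $Q\subset P$ containing $D_xu_\cS(J(E))$, and open sets $Q\subset U'\Subset U\Subset P$. Let $w$ solve \eqref{eq:w} with $k-\eta$ in place of $k$ and with the Cauchy data of $w_\cS$. The complement of $J(E)$ is the domain of dependence of $\Sigma_0\setminus E$. So $w=w_\cS$ for $p\notin Q$, as long as $w$ exists.

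Fix $\lambda>0$ so small that every function within $\lambda$ of $w^+$ in $C^4(U)$ has Hessian between $\frac12D^2w^+$ and $2D^2w^+$. Let $T$ be large. If $\|\eta\|_N$ is small depending on $T$, the local theory gives a solution on $[0,T]$ close to $w_\cS$. The function $\tilde w(t,p)=T^{-1}w(T\tau,p)$ solves \eqref{eq:model} with
\[
F=T^n\tau^d\,(k-\eta)(T\tau,T\tau X)\,(1+|p|^2+q^2)^{\frac{n+2}2}.
\]
By \eqref{eq:limit}, we may assume that both Cauchy data of $\tilde w$ lie within $\lambda/4$ of $w^+$ in $C^4(U)$, and that the same is true of $\partial_tw_\cS$ at all times after $T$. We may also assume that any fixed number of derivatives of the data is bounded independently of $T$.

Suppose that $\|\tilde w_t-w^+\|_{C^4(U)}\le\lambda$ on some interval $[0,T']$. The same bound holds for $\tilde w/\tau$, which is an average of $\tilde w(0)$ and of values of $\tilde w_t$. Hence \eqref{eq:H} holds, and by (A2) so does \eqref{eq:F} with $\eps=T^{-\delta}$, up to order $N$. The constants do not depend on $T$. By \eqref{eq:nonlin}, $\tilde w_t$ varies by at most $CT^{-\delta}$ in $C^4(U')$. For $T$ large this improves $\lambda$ to $\lambda/2$. By continuity and \eqref{eq:nonlin}, the solution is global and $D^2w>0$.

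Each $Dw(t,\cdot)\colon P\to\R^d$ is injective by convexity. It is proper, since it equals $Dw_\cS(t,\cdot)$ outside $Q$. It is therefore a diffeomorphism onto $\R^d$, and we obtain $u_\eta$. On each bounded time slab, $D^2u_\eta$ differs from $D^2u_\cS$ only on a compact set, and the $\Sigma_t$ are spacelike. So they are still Cauchy, and uniqueness follows.

For the estimate, replace $\eta$ by $s\eta$, $0\le s\le1$, and differentiate in $s$. The usual energy estimate up to time $T$, followed by \eqref{eq:lin}, gives
\[
\sup_t\|\partial_t(w-w_\cS)\|_{C^4(U')}\le C\|\eta\|_N .
\]
If $Dw(t,p)=x=Dw_\cS(t,p')$, then either $p=p'$ or $p,p'\in Q$. As $D^2w_\cS\ge c\tau I$ on $Q$, we get $c\tau|p-p'|\le|D(w-w_\cS)(t,p)|\le C\tau\|\eta\|_N$. This bounds $D_x(u_\eta-u_\cS)$. The bound for the time derivative follows from $u_t=-w_t$ and (A4).
\end{proof}

\subsection{Formation of singularities and the proof of Theorem 1(b)}
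We construct an approximate solution of \eqref{eq:w} whose Hessian degenerates in finite time, and we define $\eta$ to be its error.

\begin{proof}
After reversing time if necessary, $D^2w^+(p_0)(e,e)=0$ for some $p_0\in P$ and some unit vector $e$. We may assume $\delta<1$. Then \eqref{eq:limit} gives
\begin{equation}\label{eq:flat}
D^2w_\cS(t,p_0)(e,e)\le C\tau^{1-\delta}.
\end{equation}
Take closed balls $Q_1\Subset Q_2\subset P$ centered at $p_0$, and smooth functions $\varphi_i$ supported in $Q_i$ with $D^2\varphi_1(p_0)=I$ and $D^2\varphi_2=I$ on $Q_1$. By (A3) and (A4), $D^2w_\cS\ge c\tau^{-b}I$ on $Q_2$ for some $b>0$. We shall choose $\sigma>b$ large, then an integer $l$ large, and finally $T$ large. Constants are independent of $T$. Set
\[
\nu=T^{-\sigma},\qquad T_1=T^{2\sigma/\delta},\qquad s_0=T_1^{-b-2}\le\nu,\qquad \kappa=s_0/T_1 .
\]

\emph{Step 1: approximate solutions.} For $0\le s\le s_0$ and $t\ge T$, let $v^0=-(t-T)(\nu\varphi_1+s\varphi_2)$. Define $v^{i+1}$ by
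\[
v^{i+1}_{tt}=\cN(w_\cS+v^i)-\cN(w_\cS),
\]
with the same Cauchy data at $t=T$ as $v^0$. This iteration is local in $p$. Write $[v]_j$ for the $C^j$ norm of $v_t$ in both variables on $[T,\infty)\times Q_2$. By (A2), $\cN(w)$ is $\tau^{-1-\delta}$ times a function of $(t,p,w_t,Dw/\tau,D^2w/\tau)$ whose derivatives are bounded when the last four arguments are bounded. Hence, with $v^{-1}=0$,
\[
[v^{i+1}-v^i]_j\le CT^{-\delta}[v^i-v^{i-1}]_{j+2}\le C\nu T^{-(i+1)\delta}.
\]
In the same way, $[\partial_s(v^l-v^0)]_j\le CT^{-\delta}$, and $|D^2v^l|\le Cs_0\tau$ outside $Q_1$.

Let $w^s=w_\cS+\chi(t-T)v^l$, where $\chi$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. In every $C^j$ norm, the error $w^s_{tt}-\cN(w^s)$ is $O(\nu)$ for $T\le t\le T+1$ and $O(T^{-l\delta})$ for $t\ge T+1$. Moreover $D^2w^s\ge\frac c2\tau^{-b}I$ on $Q_2$ for $t\le T+2$, and on $Q_2\setminus Q_1$ for $t\le T_1$.

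\emph{Step 2: a transversal degeneration.} Let $\lambda(s,t)$ be the minimum over $Q_1$ of the least eigenvalue of $D^2w^s(t,\cdot)$. By \eqref{eq:flat},
\[
\lambda(0,T_1)\le CT_1^{1-\delta}-\tfrac12\nu T_1<0 .
\]
Let $(s_*,t_*)$ minimize $s+\kappa t$ on the compact set $\{\lambda\le0\}\subset[0,s_0]\times[T,T_1]$. Then $t_*>T+2$ and $s_*+\kappa t_*\le s_0$. If $T+1\le t<t_*$, minimality gives $\lambda(s,t)>0$ for $s_*\le s<s_*+\kappa(t_*-t)$. Since $\partial_sD^2w^s\le-\frac12I$ on $Q_1$ at such times, we conclude that
\[
\lambda(s_*,t)\ge\tfrac\kappa2(t_*-t),\qquad \lambda(s_*,t_*)=0 .
\]

\emph{Step 3: the perturbation.} Require that $w^{s_*}+\sum_{i\ge2}h_i(p)(t-t_*)^i$ solve \eqref{eq:w} as a formal power series at $t_*$. This determines the $h_i$ recursively. They are supported in $Q_2$ and are $O(T^{-l\delta})$ in every $C^j$. Borel's lemma, with cutoffs independent of $T$, provides a smooth $h$ with this Taylor series, supported in $\{t\ge t_*-1,\ p\in Q_2\}$, which is $O(T^{-l\delta})$ in every $C^j$.

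Put $w=w^{s_*}+h$, $r=w_{tt}-\cN(w)$ and $\ell(t)=\min(1,t_*-t)$. The function $r$ vanishes to infinite order at $t_*$. If $l$ is large, then on $[T+1,t_*)\times Q_2$
\[
D^2w\ge\tfrac\kappa4\,\ell I,\qquad |\partial_{t,p}^\alpha r|\le C_{\alpha,j}T^{-l\delta}\ell^j\quad\text{for all }\alpha,j .
\]
As in part (a), $w$ defines a graph $u$ on $[0,t_*)\times\R^d$ for which $\Sigma_0$ is Cauchy. Its curvature is $K_\cS+\eta$, where
\[
\eta(t,Dw)=-\frac{r}{(1+|p|^2+w_t^2)^{\frac{n+2}2}\det D^2w}.
\]
Each derivative in $(t,x)$ costs a fixed power of $\tau$ and of $|(D^2w)^{-1}|$, and $\jb z\sim\tau$ on the support of $\eta$. Thus, for $|\alpha|\le N$,
\[
\jb z^N|\partial^\alpha\eta|\le
\begin{cases}
CT^{-\sigma+C(n,N,b)},&T\le t\le T+1,\\
CT^{-l\delta+C(n,N,b,\sigma,\delta)}\,\ell(t),&T+1\le t<t_* .
\end{cases}
\]
These bounds hold for every $N$, so $\eta$ extends by zero to a function in $C_c^\infty(\R^n)$. It is supported in the tube $\{D_xu_\cS\in Q_2\}$. For any given $N$, our order of choices makes the right-hand side as small as we wish.

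A smooth entire solution of \eqref{eq:CP} would agree with $u$ for $0\le t<t_*$. This is impossible, because $D_x^2u=(D^2w)^{-1}$ is unbounded on a bounded set as $t\uparrow t_*$.
\end{proof}

\section{Beyond perturbations of a given graph}\label{sec:beyond}

\subsection{Existence of entire graphs: Theorem 2}
Fix $\sigma>0$ and let $\omega(r)=(\log(2+r))^{-1-\sigma}$. We shall use that $\omega$ is decreasing and that
\[
\int_1^\infty\frac{\omega(r)}r\,dr<\infty,\qquad \int_0^r\omega\le Cr\omega(r),\qquad \omega(r^a)\sim\omega(r)\quad(a>0).
\]
We consider smooth functions $k>0$ on $\R^n$ such that
\begin{equation}\label{eq:hom}
|\partial^\alpha(z\cdot D\log k+\gamma)|\le C_\alpha\,\omega(|z|)\jb z^{-|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
For example, $k$ may be any smooth positive function that is homogeneous of degree $-\gamma$ outside a compact set. Integration along rays shows that \eqref{eq:hom} implies $k\sim\jb z^{-\gamma}$ and $|\partial^\alpha k|\le C_\alpha\jb z^{-|\alpha|}k$.

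\begin{theorem}\label{thm:2}
Let $n\ge2$, and let $k>0$ satisfy \eqref{eq:hom} with $\gamma=n+\delta$ for some $\delta>0$. There are $\eps_0,\theta_0,N,C>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(a)] There is $u_\cS\in C^\infty(\R^n)$ with Lorentzian Hessian and $\Psi(u_\cS)=-\eps k$. It is admissible, and its gradient image is strictly concave.
\item[(b)] Let $\theta\le\theta_0$, and let $\eta\in C^\infty(\R^n)$ satisfy
\[
|\partial^\alpha\eta|\le\theta\eps\,\omega(|z|)\jb z^{-\gamma-|\alpha|}\qquad\text{for }|\alpha|\le N .
\]
Then \eqref{eq:CP} has a unique solution $u_\eta\in C^\infty(\R^n)$. Its Hessian is Lorentzian, and $|u_\eta-u_\cS|\le C\theta\eps\,\omega(|z|)\jb z^{1+\delta/2}$.
\end{itemize}
\end{theorem}

\begin{remark}
In (b) there is no restriction on the support, and $\eta$ need only be logarithmically smaller than the curvature. The construction gives $u_\cS(0,x)\sim|x|^{1+\delta/2}$ at infinity, so $u_\eta-u_\cS$ has a lower order of growth.
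\end{remark}

\begin{remark}
By extension, a small positive multiple of any smooth negative function given near a compact set is, on that set, the curvature of a graph with Lorentzian Hessian. No causal assumption on the set is needed.
\end{remark}

\subsection{The choice of Cauchy data}
We solve \eqref{eq:w} on $\R\times\R^d$, with $\eps k$ in place of $k$ and with data $w(0)=w_0$, $w_t(0)=\eps w_1$. To first order in $\eps$, the acceleration $w_{tt}$ equals $\eps G$, where
\[
G(t,p):=k(t,Dw_0)\,\jb p^{n+2}\det D^2w_0 .
\]
Since $w^+-w^-$ has to be convex, we choose $w_0$ so that $\int_\R G\,dt$ is a prescribed convex function $2m$.

Define $g$ by $g(1)=g'(1)=1$ and $g''(s)=\omega(s)/s$. For $s\ge1$ we have $g'\sim1$ and $sg'-g=\int_1^s\omega$. Set
\[
m(p)=c_0\,g(\jb p),\qquad f(p)=2m(p)\jb p^{-n-2},\qquad \bar k(x)=\int_\R k(t,x)\,dt,
\]
with $c_0>0$ chosen so that $\int f=\int\bar k$. Then $f\sim\jb p^{-d-2}$, $\bar k\sim\jb x^{-d-\delta}$, and
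\begin{equation}\label{eq:dens}
p\cdot D\log f=-d-2+O(\omega(|p|)),\qquad x\cdot D\log\bar k=-d-\delta+O(\omega(|x|)).
\end{equation}
Each derivative of the errors gains a factor $\jb p^{-1}$ or $\jb x^{-1}$. The second identity follows from \eqref{eq:hom} and $\int tk_t\,dt=-\bar k$.

Two smooth positive densities on $\R^d$ of equal finite mass are related by a smooth diffeomorphism of $\R^d$ that is the gradient of a convex function \cite[Theorem 1]{CF}. So there is a smooth convex $w_0$ with
\begin{equation}\label{eq:OT}
\bar k(Dw_0)\det D^2w_0=f,
\end{equation}
which says that $\int_\R G\,dt=2m$. We put $w_1=m-\int_0^\infty G\,dt$. Then also $-w_1=m-\int_{-\infty}^0G\,dt$, so the two time directions play the same role.

\begin{proposition}\label{prop:data}
Let $\beta=1+2/\delta$. Then $\jb{Dw_0}\sim\jb p^{\beta-1}$ and $D^2w_0\sim\jb p^{\beta-2}I$, and for all $\alpha$
\[
|\partial^\alpha w_0|\le C_\alpha\jb p^{\beta-|\alpha|},\qquad |\partial^\alpha(p\cdot Dw_0-\beta w_0)|\le C_\alpha\,\omega(|p|)\jb p^{\beta-|\alpha|}.
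\]
\end{proposition}

\begin{proof}
\emph{Growth.} We compare masses using monotonicity, a standard method (compare \cite{CoF,CFS}). Let $x=Dw_0(p)\ne0$. If $v\cdot x\ge\frac12|v||x|$, then $(Dw_0(p+v)-x)\cdot v\ge0$ gives $|Dw_0(p+v)|\ge|x|/2$. The cone of such points $p+v$ has $f$-mass at least $c\jb p^{-2}$. Its image has $\bar k$-mass at most $C\jb x^{-\delta}$. Hence $\jb x\le C\jb p^{2/\delta}$. The same argument for the inverse map gives the reverse inequality. Consequently $w_0\le C\jb p^\beta$, and the Legendre transform satisfies $w_0^*\le C\jb x^{1+\delta/2}$. These exponents are conjugate, so after adding a constant we have $w_0\sim\jb p^\beta$.

\emph{Regularity.} For $d=1$ the bounds on the derivatives of $w_0$ follow directly from \eqref{eq:OT}. For $d\ge2$ we use two theorems of Caffarelli \cite{Ca1,Ca2,Ca3} on convex functions whose Monge--Amp\`ere measure is comparable to Lebesgue measure in an open set. First, a contact set with a supporting plane is either a point or has no extreme point in that open set. Second, strictly convex solutions satisfy interior $C^{1,\alpha}$ estimates, and $C^{2,\alpha}$ estimates if the density is H\"older continuous, with constants depending on the modulus of convexity.

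The functions $R^{-\beta}w_0(R\,\cdot)$, $R\ge1$, are locally uniformly Lipschitz. Any limit as $R\to\infty$ is comparable to $|p|^\beta$, so its contact sets are compact. Its Monge--Amp\`ere measure is locally comparable to Lebesgue measure away from $0$. A compact convex set that is not a point has an extreme point other than $0$. Hence every limit is strictly convex, and by compactness the family has a uniform modulus of convexity on each annulus. Caffarelli's estimates and Schauder theory now bound the family in every $C^j$ on annuli. The lower bound for the Hessian follows from \eqref{eq:OT}.

\emph{Asymptotic homogeneity.} Let $Z=p\cdot Dw_0-\beta w_0$, and let
\[
\cM=w_0^{ij}\partial_{ij}+(\partial_i\log\bar k)(Dw_0)\,\partial_i,\qquad (w_0^{ij})=(D^2w_0)^{-1}.
\]
Write $x=Dw_0$. Differentiating the logarithm of \eqref{eq:OT} and using \eqref{eq:dens}, we find
\begin{align*}
\cM w_0&=d+x\cdot D\log\bar k=-\delta+O(\omega(|p|)),\\
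\cM(p\cdot Dw_0)&=p\cdot D\log f+2d+x\cdot D\log\bar k=-2-\delta+O(\omega(|p|)).
\end{align*}
Since $\beta\delta=2+\delta$, this gives $\cM Z=O(\omega(|p|))$.

The function $\Theta(s)=\int_0^s\omega$ is concave, so $\cM\Theta(w_0)\le-\frac\delta2\omega(w_0)$ outside a large ball. Moreover $w_0^{ij}\partial_iw_0\partial_jw_0\le Cw_0$, so $\cM(w_0^{1+\kappa})\le0$ there for some small $\kappa>0$. Recall that $|Z|\le Cw_0$. The maximum principle on large annuli gives $|Z|\le C\Theta(w_0)+\nu w_0^{1+\kappa}$ for every $\nu>0$, with $C$ independent of $\nu$. Hence $|Z|\le C\omega(|p|)\jb p^\beta$. Schauder estimates on rescaled annuli give the bounds for the derivatives of $Z$.
\end{proof}

\subsection{A bootstrap at all scales and the proof of Theorem 2}
The difficulty is that $m$ is asymptotic to a cone. Its convexity in the radial direction tends to zero at infinity, even after rescaling, and cannot absorb an error of fixed relative size $\eps$. We use the approximate scaling invariance to show that the radial part of the error tends to zero at the same rate.

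\begin{proof}[Proof of Theorem~\ref{thm:2}]
It suffices to treat $t\ge0$. For $R\ge1$ put $L=R^{\beta-1}$, $y=\omega(R)$ and
\[
w^R(t,p)=R^{-\beta}w(Lt,Rp),\qquad k^R(z)=L^\gamma k(Lz).
\]
Since $L^\gamma=L^nR^2$, the equation becomes
\[
w^R_{tt}=\eps\,k^R(t,Dw^R)\,\big(R^{-2}+|p|^2+(w^R_t)^2\big)^{\frac{n+2}2}\det D^2w^R .
\]
We consider it on the \emph{annular charts} $U=\{\frac14<|p|<4\}$, $U'=\{\frac12<|p|<2\}$, one for each $R\ge1$. We add a \emph{central chart}, with $R=1$, $U=B_4$ and $U'=B_2$. The functions $w_0$, $m$ and $G$ are rescaled like $w$, $w_t$ and $w_{tt}$, respectively.

From now on we drop the superscript $R$. The notation $O(\cdot)$ refers to every $C^j$ norm in $p$, with constants independent of $t$, $R$ and $\eps$. Let $\cE=p\cdot D-1$, and let $\xi^\perp$ be the component of $\xi$ orthogonal to $p$. By Proposition~\ref{prop:data}, $w_0=O(1)$, $D^2w_0\sim I$ and $G=O(\tau^{-\gamma})$. By the definition of $g$,
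\begin{equation}\label{eq:m}
m=O(1),\qquad \cE m=O(y),\qquad D^2m(\xi,\xi)\ge c\big(|\xi^\perp|^2+y|\xi|^2\big).
\end{equation}
In the central chart the last inequality simply means $D^2m\ge cI$.

Assume that the solution exists up to some time $T$ in the original variables, and that in every chart
\begin{equation}\label{eq:boot}
\|w_t\|_{C^4(U')}\le1,\qquad D^2w\ge\tfrac12D^2w_0,\qquad \tau D^2w_t\le3D^2w\qquad\text{on }[0,T/L]\times U'.
\end{equation}
We shall improve all three constants.

\emph{Step 1: the size of the error.} Each $U$ is covered by the sets $U'$ of charts with comparable $R$. So \eqref{eq:H} holds with a uniform $M$. From $|Dw-Dw_0|\le Ct$ and $L^{-1}+|Dw_0|\sim1$ we get $L^{-1}+|(t,Dw)|\sim\tau$. Therefore
\[
F=\eps\,\tau^dk^R(t,\tau X)\,(R^{-2}+|p|^2+q^2)^{\frac{n+2}2}
\]
satisfies \eqref{eq:F} along $w$, and also along the segment from $w_0$ to $w$.

By \eqref{eq:nonlin}, $w_t=O(\eps)$ and $w-w_0=O(\eps t)$ on $U'$. The right-hand side of the equation, evaluated at $w_0$, is $\eps G$. So the mean value theorem gives
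\begin{equation}\label{eq:acc}
w_{tt}=\eps G+O(\eps^2\tau^{-1-\delta}).
\end{equation}
Integrating, and using the choice of $w_1$ and $\gamma\ge2+\delta$, we obtain
\begin{equation}\label{eq:e}
e:=w_t-\eps m=O(\eps\tau^{-1-\delta}+\eps^2).
\end{equation}

\emph{Step 2: the derivative with respect to the scale.} In this step and the next, the chart is annular. Denote $R\partial_R$ by a dot, so that
\[
\dot w=p\cdot Dw+(\beta-1)tw_t-\beta w,\qquad \dot m=\cE m .
\]
By \eqref{eq:hom}, $\dot F/F$ and its derivatives in $(p,q,X)$ are $O(y)$. By Proposition~\ref{prop:data}, $\dot w_0=O(y)$. Hence $\dot G=O(y\tau^{-\gamma})$ and $\dot w_1=O(y)$. Since $\cL\dot w=\dot F\det A=O(\eps y\tau^{-1-\delta})$, estimate \eqref{eq:lin} gives $\dot w_t=O(y)$. Inserting this into the linearized equation, we get $\dot w_{tt}=O(\eps y\tau^{-1-\delta})$. Thus
\[
\dot w_t=O(\eps y),\qquad \dot w-\dot w_0=O(\eps yt).
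\]
In other words, every factor in the mean value formula behind \eqref{eq:acc} gains $y$ when it is differentiated. So $\dot w_{tt}=\eps\dot G+O(\eps^2y\tau^{-1-\delta})$, and
\begin{equation}\label{eq:dot}
\dot w_t=\eps\,\cE m+O(\eps y\tau^{-1-\delta}+\eps^2y).
\end{equation}

\emph{Step 3: the radial direction.} Put $\zeta=\cE w$. Then
\begin{equation}\label{eq:zeta}
\zeta_t=\dot w_t-(\beta-1)tw_{tt},\qquad D\zeta=(D^2w)p .
\end{equation}
The second identity gives $|p|^2\det D^2w=(\cof D^2w)(p,D\zeta)$. Since $\cof D^2w=O(\tau^{d-1})$, the equation yields
\begin{equation}\label{eq:wtt}
\|w_{tt}\|_{C^j}\le C_j\,\eps\,\tau^{-2-\delta}\|\zeta\|_{C^{j+1}}.
\end{equation}
Suppose that $\zeta=O(\eps yt+\tau^a)$ for some $a\ge0$, as is true for $a=1$. Then \eqref{eq:zeta} and \eqref{eq:wtt} give $\zeta_t=O(\eps y+\tau^{a-1-\delta})$. So the same bound for $\zeta$ holds with $\max(a-\delta/2,0)$ in place of $a$. After finitely many steps we reach $\zeta=O(1+\eps yt)$, and hence $tw_{tt}=O(\eps\tau^{-1-\delta}+\eps^2y)$. Together with \eqref{eq:dot} and \eqref{eq:zeta}, this gives
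\begin{equation}\label{eq:Ee}
\cE e=\zeta_t-\eps\,\cE m=O(\eps\tau^{-1-\delta}+\eps^2y).
\end{equation}

\emph{Step 4: closing the bootstrap.} Since $(D^2e)p=D\cE e$, estimates \eqref{eq:e} and \eqref{eq:Ee} imply
\[
|D^2e(\xi,\xi)|\le C\eps\tau^{-1-\delta}|\xi|^2+C\eps^2\big(|\xi^\perp|^2+y|\xi|^2\big).
\]
By \eqref{eq:m}, we obtain the inequalities of quadratic forms
\begin{equation}\label{eq:key}
\pm(D^2w_t-\eps D^2m)\le C\eps\big(\tau^{-1-\delta}D^2w_0+\eps D^2m\big).
\end{equation}
In the central chart they follow from \eqref{eq:e} alone. With $S=D^2w_0+\eps tD^2m$, it follows that
\[
D^2w\ge(1-C\eps)S,\qquad \tau D^2w_t\le(1+C\eps)S .
\]
As $w_t=O(\eps)$, all three constants in \eqref{eq:boot} improve for small $\eps$.

For fixed $\eps$, the rescaled Cauchy problems are uniformly hyperbolic and have uniformly bounded data. By the local theory, they have solutions satisfying \eqref{eq:boot} on a common interval $[0,t_0]$, and these agree on overlaps. In the original variables, this gives a solution for $0\le t\le ct_0\jb p^{\beta-1}$. Thus, on a bounded time interval, the continuation problem only involves a compact set of $p$. The usual continuity argument and \eqref{eq:nonlin} now give a global solution satisfying \eqref{eq:boot}.

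\emph{Step 5: proof of (a).} Since $w(t,\cdot)-\frac12w_0$ is convex, $w(t,\cdot)$ is superlinear, and its gradient is a diffeomorphism of $\R^d$. We obtain an entire graph $u_\cS$ with Lorentzian Hessian and curvature $-\eps k$.

By \eqref{eq:metric} and $a=w_{tt}(D^2w)^{-1}$, causal curves satisfy $|dp/dt|\le C\sqrt\eps\,\tau^{-1-\delta/2}$ in each chart. Hence, in the original variables, $\jb p$ changes by a bounded factor along any causal curve. This gives (A1) and, together with \eqref{eq:boot}, (A3). Property (A2) holds by assumption, and (A4) follows from \eqref{eq:nonlin}. Letting $t\to\infty$ in \eqref{eq:key} gives $D^2w^+\ge\frac\eps2D^2m>0$. Likewise $D^2w^-<0$.

\emph{Step 6: proof of (b).} Keep $w_0$ and $w_1$, and replace $k$ by $k_s=k-s\eta/\eps$, where $0\le s\le1$. Let $G_s$ be the corresponding function $G$, and put $m_s=w_1+\int_0^\infty G_s\,dt$. In each chart $m_s-m=O(\theta y)$, so $m_s$ satisfies \eqref{eq:m} if $\theta$ is small. Also, $k_s$ satisfies \eqref{eq:hom}. These bounds hold up to order $N-1$. This is enough for large $N$, because closing the bootstrap uses only finitely many derivatives.

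Steps 1--4 used $m$ only through \eqref{eq:m} and its relation to $w_1$. They therefore give global solutions $u_{s\eta}$. As in Step 5, $\Sigma_0$ is Cauchy for them, so they are unique.

In each chart, $\partial_sw$ has zero data and $\cL\partial_sw=O(\theta\eps y\tau^{-1-\delta})$. By \eqref{eq:lin}, $|\partial_sw|\le C\theta\eps\,\omega(|p|)\jb p|t|$ in the original variables. Finally, $\partial_su_{s\eta}=-\partial_sw$, and $\jb p\le C\jb z^{\delta/2}$ by Step 1. Integration in $s$ gives the stated estimate.
\end{proof}

\begin{remark}
The second alternative of Theorem~\ref{thm:1} also occurs. Take $\delta>1$ and $\varphi\in C_c^\infty(B_{1/4})$ such that $m+\varphi$ is not convex. Replace $w_1$ by $w_1+s\varphi$. Let $\mathcal A$ be the set of $s\in[0,1]$ for which the solution is global and satisfies \eqref{eq:boot} in both time directions. This set is closed by \eqref{eq:nonlin}, and the corresponding graphs are admissible. It contains $0$. For small $\eps$ it does not contain $1$, by \eqref{eq:e} and the convexity of $w^+$.

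For $s\in\mathcal A$ the constants in \eqref{eq:boot} still improve. In the annular charts the proof is unchanged. In the central chart we use $D^2w_t=D^2w^++O(\eps\tau^{-\delta})$ and $0\le D^2w^+\le C\eps I$. If the gradient image were strictly concave at $s=\max\mathcal A$, then the proof of Theorem~\ref{thm:1}(a), applied to a perturbation of the data, would put a neighborhood of $s$ in $\mathcal A$. So it is not strictly concave.
\end{remark}

\subsection{Obstructions}
The following elementary facts show that the hypotheses above reflect real restrictions. The proof of (ii) adapts the integral method of Heinz \cite{He}. Here $|B_1|$ is the volume of the unit ball of $\R^n$.

\begin{proposition}\label{prop:obs}
Let $u\in C^\infty(\R^n)$ have curvature $K<0$.
\begin{itemize}
\item[(i)] If $u$ has Lorentzian Hessian and satisfies {\rm(A1)}, then $\int_{\R^n}|K|\,dz\le|B_1|$.
\item[(ii)] If $n=2$, there is no $\eps>0$ such that $K\le-\eps\jb z^{-2}$ on $\R^2$.
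\item[(iii)] If $|Du|\to\infty$ at infinity, then $\int_{\R^n}|K|\,dz=|B_1|$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $K$ is the Jacobian of $Du/\jb{Du}\colon\R^n\to B_1$. In (i), $Du$ is injective, because $w_t$ is strictly increasing on each line $\R\times\{p\}$. In (iii), $Du$ is a proper local diffeomorphism of $\R^n$, hence a global one. Both claims follow by a change of variables.

For (ii), let $\phi(r)\ge0$ be a smooth, radial, nonincreasing function with compact support. From $\det D^2u=\partial_{12}(u_1u_2)-\frac12\partial_{11}(u_2^2)-\frac12\partial_{22}(u_1^2)$ we get
\[
\int\phi\,|K|(1+|Du|^2)^2=\frac12\int(\cof D^2\phi)(Du,Du)\le\frac12\int(\phi'')_+|Du|^2 .
\]
Suppose that $|K|\ge\eps\jb r^{-2}$, and choose $a>0$ with $a(a+1)\le\eps$. Take $\phi=\jb r^{-a}\chi^4$, where $\chi$ is a standard cutoff between the radii $R$ and $2R$. Then
\[
\phi''\le\eps\jb r^{-2}\phi+CR^{-2-a}\chi^2\,\mathbf 1_{[R,2R]}.
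\]
The first term is absorbed by the quadratic term on the left. By Young's inequality, the second is absorbed by the quartic term, up to an error $CR^{-a}$. Thus $\int\phi\jb r^{-2}\le CR^{-a}$, which is absurd as $R\to\infty$.
\end{proof}

By (i), neither $\gamma>n$ nor the smallness of $\eps$ can be dropped from Theorem~\ref{thm:2}(a). For $n=2$ this remains true if arbitrary smooth entire graphs are allowed. For $\gamma\le2$ this is (ii). For large $\eps$ it follows from Heinz's theorem that a graph with $K\le-\alpha<0$ over a disc has radius at most $C\alpha^{-1/2}$ \cite{He}.

Part (iii) complements the linear instability found in \cite{FK}. Let $u_\cS=\frac12(|x|^2-t^2)$, and let $\eta\in C_c^\infty(\R^n)$ satisfy $K_\cS+\eta<0$ and $\int\eta\ne0$. Then no entire graph of curvature $K_\cS+\eta$ satisfies $|Du-Du_\cS|\le\frac12|z|+C$, whatever its Cauchy data.

\section{Conclusion and perspectives}

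Theorem~\ref{thm:1} decides when the local theorem of \cite{FK} becomes global, for admissible graphs and spatially compact perturbations. Theorem~\ref{thm:2} produces entire graphs for every decay exponent $\gamma>n$. We do not treat graphs outside the admissible class, and Theorem~\ref{thm:1}(b) does not exclude solutions with different Cauchy data. For the existence problem, the main question left open is the following.

\smallskip
\noindent\emph{Let $k>0$ be integrable, with $|\partial^\alpha k|\le C_\alpha\jb z^{-|\alpha|}k$ for all $\alpha$. Is $-\eps k$ the curvature of an entire graph with Lorentzian Hessian for all small $\eps$?}
\smallskip

Our proof needs more than this. Each dyadic scale uses up part of the radial convexity of $m$, and the summability in \eqref{eq:hom} is what keeps the slope of $m$ bounded. We also do not know whether, for $n\ge3$, graphs with Lorentzian Hessian that violate (A1) can have curvature comparable to $-\jb z^{-\gamma}$ with $\gamma\le n$.

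\begin{thebibliography}{99}
\small
\bibitem{Br} Yu.~N. Bratkov, \emph{The hyperbolic Monge--Amp\`ere equation: classical solutions on the whole plane}, arXiv:0901.0174.
\bibitem{Ca1} L.~A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.
\bibitem{Ca2} L.~A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.
\bibitem{Ca3} L.~A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.
\bibitem{CHHW} W. Cao, Q. Han, F. Huang and D. Wang, \emph{The isometric immersion of negatively curved surfaces with finite total curvature}, arXiv:2308.02832.
\bibitem{CFS} G. Carlier, A. Figalli and F. Santambrogio, \emph{On optimal transport maps between $1/d$-concave densities}, arXiv:2404.05456.
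\bibitem{CW} K.-S. Chou and W. Wo, \emph{On hyperbolic Gauss curvature flows}, J. Differential Geom. 89 (2011), 455--485.
\bibitem{CoF} M. Colombo and M. Fathi, \emph{Bounds on optimal transport maps onto log-concave measures}, arXiv:1910.09035.
\bibitem{CF} D. Cordero-Erausquin and A. Figalli, \emph{Regularity of monotone transport maps between unbounded domains}, Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1902.07621.
\bibitem{DV} M. Deliyianni and S.~C. Venkataramani, \emph{Hyperbolic Monge--Amp\`ere equation on a cylinder: well-posedness and stability}, arXiv:2509.25553.
\bibitem{Ef} N.~V. Efimov, \emph{Generation of singularities on surfaces of negative curvature}, Mat. Sb. 64 (1964), 286--320.
\bibitem{FK} A. Figalli and C. Kehle, \emph{On the prescribed negative Gauss curvature problem for graphs}, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2209.02326.
\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, \emph{Stable Big Bang formation for Einstein's equations: the complete sub-critical regime}, J. Amer. Math. Soc. 36 (2023), 827--916.
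\bibitem{Gr} M. Grassin, \emph{Global smooth solutions to Euler equations for a perfect gas}, Indiana Univ. Math. J. 47 (1998), 1397--1432.
\bibitem{He} E. Heinz, \emph{\"Uber Fl\"achen mit eineindeutiger Projektion auf eine Ebene, deren Kr\"ummungen durch Ungleichungen eingeschr\"ankt sind}, Math. Ann. 129 (1955), 451--454.
\bibitem{Hi} D. Hilbert, \emph{\"Uber Fl\"achen von constanter Gaussscher Kr\"ummung}, Trans. Amer. Math. Soc. 2 (1901), 87--99.
\bibitem{Ho1} J.-X. Hong, \emph{Realization in $\R^3$ of complete Riemannian manifolds with negative curvature}, Comm. Anal. Geom. 1 (1993), 487--514.
\bibitem{Ho2} J.-X. Hong, \emph{The global smooth solutions of Cauchy problems for hyperbolic equation of Monge--Amp\`ere type}, Nonlinear Anal. 24 (1995), 1649--1663.
\bibitem{Hor} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.
\bibitem{Ol} O.~A. Oleinik, \emph{On the Cauchy problem for weakly hyperbolic equations}, Comm. Pure Appl. Math. 23 (1970), 569--586.
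\bibitem{Se} D. Serre, \emph{Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible}, Ann. Inst. Fourier 47 (1997), 139--153.
\end{thebibliography}

\end{document}
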